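\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\univ}{{\rm univ}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\Rang}{{\rm Rang}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\rest}{{\restriction}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\cV}{{\mathscr V}}
\newcommand{\bfV}{{\mathbf V}}
\newcommand{\bfG}{{\mathbf G}}

\begin{document}

\title{Which varieties of groups can have a universal member}
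\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved that there is no universal group of cardinality $\lambda$ when $\mu,\lambda$ are regular and $\mu^+<\lambda<2^\mu$. We determine the varieties of groups for which this is a theorem of ZFC: they are exactly those which are not nilpotent of class at most two, and exactly those with the olive property. For the existence half we take any regular uncountable $\mu$ and any successor $\lambda>\mu$. We force, preserving cofinalities, that $2^\mu$ is as large as we like while there is a universal algebra of cardinality $\lambda$. In this model all varieties of class two, and all generic expansions of countable stable theories, have universal members in $\lambda$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction

\noindent\S1\quad Varieties with the olive property
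\begin{quote}
[Every variety which is not of class $\le2$ has it. The witnesses lie in the powers of a single group.]
\end{quote}

\noindent\S2\quad Forcing a universal system
\begin{quote}
[We define the forcing, prove that it preserves cofinalities, and get a universal object for regressive set functions.]
\end{quote}

\noindent\S3\quad Structures with function symbols
\begin{quote}
[We deduce that there are universal algebras, and universal expansions of models of stable theories.]
\end{quote}

\noindent\S4\quad Groups of class two
\begin{quote}
[We build a universal bilinear map, turn it into a group, and complete the classification.]
\end{quote}

\section{Introduction}

\subsection{Background and questions}

If $\lambda=2^{<\lambda}>\aleph_0$, every variety of groups has a universal member of cardinality $\lambda$. The problem is what happens far from such cardinals, and the main case is
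\begin{enumerate}
\item[$\boxplus$] $\mu,\lambda$ are regular and $\mu^+<\lambda<2^\mu$.
\end{enumerate}
Kojman and Shelah \cite{KS92} showed that $\boxplus$ rules out a universal linear order in $\lambda$. Shelah extended this to theories with ${\rm SOP}_4$ in \cite{Sh96}. In \cite{Sh16} he isolated the olive property, showed that it has the same effect, and verified it for groups and for locally finite groups. On the other side, $\boxplus$ is consistent with a universal graph in $\lambda$ \cite{Sh90}. Mekler \cite{Me90} has such results in $\aleph_1$ and $\aleph_2$ for relational classes with enough amalgamation.

Shelah asks for the best condition implying non-existence, whether some ${\rm NSOP}_3$ theory satisfies such a condition, and where groups stand \cite[0.1, 0.4]{Sh16}. For groups the full form of the problem is:

\begin{question}\label{q1}
For which varieties of groups does $\boxplus$ imply that there is no universal member in $\lambda$? Is the olive property the exact reason?
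\end{question}

An answer needs an existence theorem for structures with operations, so we meet:

\begin{question}\label{q2}
Is $\boxplus$ consistent with a universal structure of cardinality $\lambda$ for a vocabulary with a binary function symbol?
\end{question}

Function symbols take us out of the simple theories, and they are noted as a difficulty by Po\'or and Shelah \cite[\S1]{PS22}. For such classes, \cite{Sh93} and \cite{DS04} give small universal families when $\lambda=\mu^+$, a case which $\boxplus$ excludes. There are also non-existence theorems under additional assumptions, on pcf in \cite{Sh93} and on guessing and cardinal invariants in \cite{Sh21}.

\subsection{The results}

We answer both questions.

\begin{theorem}\label{main}
1) Let $\cV$ be a variety of groups which is not nilpotent of class $\le2$. Then $\cV$ has the olive property, and $\boxplus$ implies $\univ(\lambda,\cV)\ge2^\mu$.

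2) Let $\mu$ be regular uncountable and let $\lambda>\mu$ be a successor cardinal. Assume $\nu^{<\nu}=\nu$ for every regular $\nu\in[\mu,\lambda]$, and let $\chi=2^\lambda$. Then some $(<\mu)$-closed forcing preserves all cofinalities and forces:
\begin{enumerate}
\item[(a)] $2^\mu=\chi$;
\item[(b)] for every countable vocabulary $\tau$ with no $0$-place symbols, there is a universal $\tau$-structure in $\lambda$;
\item[(c)] every variety of nilpotent groups of class $\le2$ has a universal member in $\lambda$.
\end{enumerate}
\end{theorem}

We may start from GCH and first add Cohen subsets of $\lambda$. So there is no bound on the distance from $\mu$ to $\lambda$, nor on that from $\lambda$ to $2^\mu$.

Part (1) covers, for instance, the metabelian groups, the groups of class three and the groups of exponent three. Its proof also shows that under $\boxplus$ no group of cardinality $\lambda$ contains a copy of every subgroup of size $\lambda$ of a power of $S_3$. Part (2) extends to arbitrary expansions of stable theories (Claim \ref{stable}). Hence a large family of ${\rm NSOP}_1$ theories, including theories with ${\rm TP}_2$, satisfies no condition sufficient for non-existence under $\boxplus$.

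The line we find agrees with the model theory of generic nilpotent groups of prime exponent $p>c$. For class $c=2$ they have ${\rm TP}_2$ \cite{Ba14} and are ${\rm NSOP}_1$, and for $c>2$ they have ${\rm SOP}_3$ and are ${\rm NSOP}_4$ \cite{DMRS}.

We do not settle Shelah's question for all ${\rm NSOP}_3$ theories. Also, part (2) says nothing about $\mu=\aleph_0$ or about inaccessible $\lambda$.

\subsection{Preliminaries}

\begin{notation}
1) For a class $K$, $\univ(\lambda,K)$ is the least size of a family of members of $K$ of cardinality $\le\lambda$ such that every member of cardinality $\le\lambda$ embeds into one of them. A universal member in $\lambda$ is a witness to $\univ(\lambda,K)=1$.

2) In a group, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. A group is \emph{$2$-Engel} if any two conjugate elements commute.

3) In forcing, $p\le q$ means that $q$ is stronger.
\end{notation}

The following is the case $\eta=\langle0,1,0\rangle$, $\bar k=(2,1)$ of \cite[1.1]{Sh16}.

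\begin{definition}\label{olive}
Let $K_1\subseteq K_2$ be classes of groups closed under subgroups. The pair $(K_1,K_2)$ has the \emph{olive property} if there are quantifier free formulas $\varphi_0,\varphi_1,\psi$ such that:
\begin{enumerate}
\item[(a)] for every $\lambda$ and all functions $f_\gamma:\gamma\to\{0,1\}$ ($\gamma<\lambda$), some $G\in K_1$ has finite tuples $\bar a_\gamma$ ($\gamma<\lambda$) satisfying
\begin{enumerate}
\item[$(\alpha)$] $\varphi_\iota[\bar a_\alpha,\bar a_\gamma]$ if $\alpha<\gamma$ and $f_\gamma(\alpha)=\iota$,
\item[$(\beta)$] $\psi[\bar a_\alpha,\bar a_\beta,\bar a_\gamma]$ if $\alpha<\beta<\gamma$ and $f_\gamma$ vanishes on $[\alpha,\beta]$;
\end{enumerate}
\item[(b)] no member of $K_2$ has tuples $\bar a_0,\dots,\bar a_3$ satisfying all of
\[
\varphi_0[\bar a_0,\bar a_\ell]\ (\ell=1,2,3),\quad
\varphi_1[\bar a_1,\bar a_\ell]\ (\ell=2,3),\quad
\varphi_0[\bar a_2,\bar a_3],\quad\psi[\bar a_0,\bar a_2,\bar a_3].
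\]
\end{enumerate}
A class $K$ has the property if $(K,K)$ has it.
\end{definition}

\begin{fact}[{Club guessing, \cite[Ch.~III, \S2]{Sh94}}]\label{guess}
Let $\mu,\lambda$ be regular with $\mu^+<\lambda$. For $\delta<\lambda$ of cofinality $\mu$ there are clubs $C_\delta\subseteq\delta$ of order type $\mu$ such that every club of $\lambda$ includes some $C_\delta$.
\end{fact}

\section{Varieties with the olive property}

As in \cite[\S2]{Sh16}, the forbidden configuration comes from conjugation. There the witnesses are built by free constructions and by passing to symmetric groups, and both leave a given variety. We use only powers, and the identities
\[
(pq)^p=qp=(pq)^{q^{-1}}.
\]
The $2$-Engel varieties need the following classical fact.

\begin{observation}\label{engel}
In a $2$-Engel group, if $g$ commutes with $t$ then so does every conjugate $g^z$.
\end{observation}

\begin{proof}
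The normal closure $N$ of $g$ is abelian. Write it additively, with the group acting on the right. For any $h,v$ the element $[h,v]=(v^{-1})^hv$ commutes with $v$. So $(v-1)^2=0$ on $N$, that is, $v^{-1}=2-v$. Now $(zt)^{-1}=t^{-1}z^{-1}$ gives $(z-1)(t-1)=-(t-1)(z-1)$. As $g(t-1)=0$, we get $g(z-1)(t-1)=0$, and hence $gz(t-1)=0$.
\end{proof}

\begin{claim}\label{powers}
Let $H$ be a group and $K_H$ the class of subgroups of powers of $H$.

1) If $H$ is not $2$-Engel, then $(K_H,\text{all groups})$ has the olive property.

2) If $H$ is $2$-Engel but not of class $\le2$, then $(K_H,\text{$2$-Engel groups})$ has the olive property.
\end{claim}

\begin{proof}
In case (1) choose $p,q\in H$ such that $pq$ and $qp$ do not commute. This is possible because any two conjugates $g,g^h$ have this form, with $p=h$ and $q=h^{-1}g$. Let $r=1$. In case (2) choose $p,q,r\in H$ such that $pq(qp)^{-1}$ does not commute with $r$.

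Our tuples have the form $\bar a_\ell=(x_\ell,x'_\ell,u_\ell,u'_\ell,y_\ell,y'_\ell,z_\ell,t_\ell)$. Let
\begin{align*}
\varphi_0(\bar a_0,\bar a_1)&:\quad x_0^{z_1}=x'_0,\\
\varphi_1(\bar a_0,\bar a_1)&:\quad u_1^{z_0}=u'_1\ \wedge\ y_1^{z_0}=y'_1.
\end{align*}
Writing $g=x_0u_1y_2^{-1}$ and $g'=x'_0u'_1(y'_2)^{-1}$, let $\psi(\bar a_0,\bar a_1,\bar a_2)$ be
\begin{align*}
&[g,y_2]=1\ \wedge\ [g',y'_2]\ne1&&\text{in case (1)},\\
&[g,t_2]=1\ \wedge\ [g',t_2]\ne1&&\text{in case (2)}.
\end{align*}

\begin{enumerate}
\item[$(*)_1$] Clause (b) of Definition \ref{olive} holds.
\end{enumerate}
[Why? In such a configuration, conjugation by $z_1$ maps $x_0,u_2,y_3$ to $x'_0,u'_2,y'_3$. This contradicts $\psi[\bar a_0,\bar a_2,\bar a_3]$, directly in case (1) and by Observation \ref{engel} in case (2).]

For clause (a), let $\langle f_\gamma:\gamma<\lambda\rangle$ be given. Let $I$ be the set of pairs $(\gamma,J)$ where $J\subseteq\gamma$ is a maximal non-empty interval on which $f_\gamma$ vanishes. We define $\bar a_\xi$ in $H^I$. At the coordinate $(\gamma,J)$ put
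\[
\begin{array}{c|ccccc}
&x_\xi&x'_\xi&u_\xi&u'_\xi&z_\xi\\ \hline
\xi\text{ below }J&1&1&pq&qp&q^{-1}\\
\xi\in J&p&p&q&q&1\\
\xi\text{ above }J&pq&qp&1&1&p
\end{array}
\]
and let $(y_\xi,y'_\xi,t_\xi)$ be $(pq,qp,r)$ if $\xi=\gamma$ and $(1,1,1)$ otherwise.

\begin{enumerate}
\item[$(*)_2$] Clause (a)$(\alpha)$ holds.
\end{enumerate}
[Why? The table gives $x_\xi^{z_\zeta}=x'_\xi$ and $u_\zeta^{z_\xi}=u'_\zeta$ for all $\xi<\zeta$. Suppose $f_\zeta(\xi)=1$. The equation $y_\zeta^{z_\xi}=y'_\zeta$ is trivial except at the coordinates $(\zeta,J)$. There $\xi\notin J$, so $z_\xi$ is $p$ or $q^{-1}$, and both conjugate $pq$ to $qp$.]

\begin{enumerate}
\item[$(*)_3$] Clause (a)$(\beta)$ holds.
\end{enumerate}
[Why? Let $f_\gamma$ vanish on $[\alpha,\beta]$. At a coordinate $(\gamma',J)$ with $\gamma'\ne\gamma$ we have $y_\gamma=t_\gamma=1$. At a coordinate $(\gamma,J)$, the maximality of $J$ puts $\alpha$ and $\beta$ in the same row of the table, so $x_\alpha u_\beta y_\gamma^{-1}=1$. Thus the equation in $\psi$ holds. At the coordinate $(\gamma,J)$ with $\alpha,\beta\in J$ we have $x'_\alpha u'_\beta(y'_\gamma)^{-1}=pq(qp)^{-1}$. So the inequation holds by the choice of $p,q,r$.]
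\end{proof}

The next claim is a case of \cite[1.9]{Sh16}. We include the proof, which is short in this setting.

\begin{claim}\label{nouniv}
Assume $\boxplus$ and that $(K_1,K_2)$ has the olive property. Given fewer than $2^\mu$ members of $K_2$ of cardinality $\le\lambda$, some member of $K_1$ of cardinality $\le\lambda$ embeds into none of them.
\end{claim}

\begin{proof}
Let $C_\delta=\{c_{\delta,i}:i<\mu\}$ be as in Fact \ref{guess}, listed increasingly. For $X\subseteq\mu$ let $f^X_\delta(\xi)=1$ iff $\cf(\delta)=\mu$ and $c_{\delta,i}<\xi<c_{\delta,i+1}$ for some $i\in X$. Let $G_X\in K_1$ be generated by tuples as in Definition \ref{olive}(a) for these functions.

Suppose each $G_X$ embeds into one of the given groups, $U_X$, whose universe we take to be a subset of $\lambda$. Let $\bar b^X_\xi$ be the image of the $\xi$-th tuple. Let $\mathfrak B_X$ be $(\lambda,<)$ expanded by the graphs of the operations of $U_X$ and by the functions $\xi\mapsto\bar b^X_\xi$. Choose $\delta_X$ such that every member of $C_{\delta_X}$ is the universe of an elementary submodel of $\mathfrak B_X$.

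By counting, there are $X\ne Y$ with $U_X=U_Y$, with $\delta_X=\delta_Y=\delta$, and with $\bar b^X_\delta=\bar b^Y_\delta$. Call this tuple $\bar a_3$. Without loss of generality there is $i\in Y\setminus X$. Let $J$ be the open interval $(c_{\delta,i},c_{\delta,i+1})$.

Pick $\alpha\in J$ and let $\bar a_0=\bar b^X_\alpha$, so $\varphi_0[\bar a_0,\bar a_3]$. By elementarity in $\mathfrak B_Y$, with $\delta$ as a witness, there is $\xi\in J$ such that $\bar a_1=\bar b^Y_\xi$ satisfies $\varphi_0[\bar a_0,\bar a_1]$. As $i\in Y$ we have $\varphi_1[\bar a_1,\bar a_3]$. By elementarity in $\mathfrak B_X$ there is $\beta\in J$ above $\alpha$ such that $\bar a_2=\bar b^X_\beta$ satisfies $\varphi_0[\bar a_0,\bar a_2]$ and $\varphi_1[\bar a_1,\bar a_2]$. As $i\notin X$ we have $\varphi_0[\bar a_2,\bar a_3]$ and $\psi[\bar a_0,\bar a_2,\bar a_3]$. This contradicts Definition \ref{olive}(b).
\end{proof}

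\begin{proof}[Proof of Theorem \ref{main}(1)]
If some member of $\cV$ is not $2$-Engel use Claim \ref{powers}(1), and otherwise use Claim \ref{powers}(2). Then apply Claim \ref{nouniv}.
\end{proof}

\section{Forcing a universal system}

\begin{hypothesis}\label{hyp}
In this section $\mu,\lambda,\chi$ are as in Theorem \ref{main}(2), and $t$ denotes a non-empty finite subset of $\lambda$. Let
\[
R=\{\mu\}\cup\{\nu\in(\mu,\lambda]:\nu\text{ a successor cardinal}\},\qquad
\Theta=\{\mu\}\cup\{\nu^+:\nu\in R,\ \nu^+<\lambda\}.
\]
We call the members of $\Theta$ \emph{levels}. Note that $\Theta\subseteq R$, and that for $\nu\in R$ fewer than $\nu$ members of $R$ are $\le\nu$.
\end{hypothesis}

\begin{definition}\label{system}
1) A \emph{system} is a function $M$ assigning to each $t$ a sequence $M(t)$, of length $<\mu$, of ordinals $\le\max(t)$.

2) A pair $(U,W)$ is \emph{universal for systems} if $|U|=\lambda$, $W$ is a partial function from finite subsets of $U$ to sequences in $U$, and for every system $M$ there is a one-to-one $e:\lambda\to U$ with $W(e[t])=e\circ M(t)$ for all $t$.
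\end{definition}

\begin{theorem}\label{force}
Some $(<\mu)$-closed forcing $\bbP$ preserves cofinalities and forces that $2^\mu=\chi$ and that some pair is universal for systems.
\end{theorem}

\begin{discussion}
We place $\chi$ systems on $\lambda$ points simultaneously, in $\lambda$ stages, so that any two meet in a common subsystem of size $<\mu$. As in D\v{z}amonja--Shelah \cite{DS03}, the systems are indexed by branches of a tree. As in Baumgartner's forcing for almost disjoint families \cite{Ba76}, a condition has a part of size $<\theta$ for each level $\theta$, and it freezes the intersections which it mentions.

The operations cause the main difficulty. Two systems which share a finite set must share the values at that set, and there may be too many possible values for a chain condition. So at level $\theta$ we demand that they share all the values which are still possible given the part of the generic at levels $\ge\theta$. The chain condition at earlier stages shows that there are fewer than $\theta$ such values, and this in turn gives the chain condition at the present stage.
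\end{discussion}

\subsection{The forcing}

Fix distinct $b_\alpha\in{}^\lambda2$ for $\alpha<\chi$.

\begin{definition}\label{pre}
1) A \emph{precondition} is a sequence $p=\langle(u^p_\theta,f^p_\theta):\theta\in\Theta\rangle$ such that:
\begin{enumerate}
\item[(a)] $u^p_\theta\subseteq\chi$ has size $<\theta$;
\item[(b)] $f^p_\theta$ is a partial function from $u^p_\theta\times\lambda$ to $\theta$, of size $<\theta$;
\item[(c)] $u^p_\theta$ and $\dom(f^p_\theta)$ are $\subseteq$-increasing with $\theta$.
\end{enumerate}
Let $D^p_\theta(\alpha)=\{j:(\alpha,j)\in\dom(f^p_\theta)\}$.

2) For $\alpha\ne\beta$, the \emph{overlap} $O^p_\theta(\alpha,\beta)$ is the set of $j\in D^p_\theta(\alpha)\cap D^p_\theta(\beta)$ such that $b_\alpha\rest j=b_\beta\rest j$ and $f^p_\sigma(\alpha,j)=f^p_\sigma(\beta,j)$ for all levels $\sigma\ge\theta$.

3) $p\le q$ means that for every $\theta$ we have $u^p_\theta\subseteq u^q_\theta$, $f^p_\theta\subseteq f^q_\theta$, and $O^q_\theta(\alpha,\beta)=O^p_\theta(\alpha,\beta)$ for all distinct $\alpha,\beta\in u^p_\theta$.

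4) We get $p\rest i$ by restricting each $f^p_\theta$ to $\chi\times i$ and keeping the sets $u^p_\theta$. We get $p^{[\kappa]}$ by making the levels below $\kappa$ empty. Both operations preserve $\le$. Unions of preconditions are taken coordinatewise.

5) A \emph{code} is a function $c$ assigning to each $t$ a set of at most $\lambda$ pairs $(p,\eta)$, with $p$ a precondition and $\eta\in{}^{\mu>}\lambda$. As $\chi^\lambda=\chi$, we can list the codes as $\langle c_\alpha:\alpha<\chi\rangle$.
\end{definition}

\begin{definition}\label{cond}
We define sets $\bbP_i$ of preconditions by induction on $i\le\lambda$. Each will be closed under $p\mapsto p^{[\kappa]}$, and we let $\bbP_i^\kappa=\{p^{[\kappa]}:p\in\bbP_i\}$.

Once $\bbP_j$ is defined, we define the following names for $\alpha<\chi$, $\theta\in\Theta$ and $t$ with $\max(t)=j$.
\begin{enumerate}
\item[(a)] If $c_\alpha(t)$ is a function from a maximal antichain of $\bbP_j$ to ${}^{\mu>}(j+1)$, then $\dot M_\alpha(t)$ is the $\bbP_j$-name which it describes. Otherwise $\dot M_\alpha(t)$ names the empty sequence.
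\item[(b)] $\dot H^\theta_\alpha(t)$ is the $\bbP_j^\theta$-name of the set of $k\le j$ such that some $q\in\bbP_j$, with $q^{[\theta]}$ in the generic filter, forces $k\in\Rang(\dot M_\alpha(t))$.
\end{enumerate}
A precondition $p=p\rest i$ belongs to $\bbP_i$ iff $p\rest j\in\bbP_j$ for all $j<i$, and:
\begin{enumerate}
\item[$\circledast$] if $t\subseteq O^p_\theta(\alpha,\beta)$ and $j=\max(t)$, then $(p\rest j)^{[\theta]}$ forces in $\bbP_j^\theta$ that
\[
\dot H^\theta_\alpha(t)=\dot H^\theta_\beta(t)\subseteq O^p_\theta(\alpha,\beta),
\]
and, if $\theta=\mu$, also that $\dot M_\alpha(t)=\dot M_\beta(t)$.
\end{enumerate}
Let $\bbP=\bbP_\lambda$ and call its members \emph{conditions}.
\end{definition}

The demand in $\circledast$ concerns only $p\rest(j+1)$, so $\bbP_i=\{p\rest i:p\in\bbP\}\subseteq\bbP$. It follows from (b) that $\dot H^\mu_\alpha(t)$ names $\Rang(\dot M_\alpha(t))$, and that the sets $H^\theta_\alpha(t)$ increase with $\theta$.

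\begin{claim}\label{basic}
1) If the union of an increasing sequence of conditions is a precondition, then it is a condition and an upper bound. In particular $\bbP_i^\theta$ is $(<\theta)$-closed for $\theta\in\Theta$.

2) Given $p\in\bbP_i$, $\alpha<\chi$, $j<i$ and $\theta\in\Theta$, there is $r\ge p$ in $\bbP_i$, equal to $p$ at the levels below $\theta$, with $j\in D^r_\theta(\alpha)$. If $j\notin D^p_\theta(\alpha)$ we can have $f^r_\theta(\alpha,j)\notin\Rang(f^p_\theta)$.

3) If $p\in\bbP$ and $(p\rest i)^{[\theta]}\le q\in\bbP_i^\theta$, then $r=p\cup q$ is a condition, $p\le r$, and $(r\rest i)^{[\theta]}=q$.
\end{claim}

\begin{proof}
We use the following test.
\begin{enumerate}
\item[$(*)$] A precondition $r$ is a condition if, for every non-empty overlap $O=O^r_\sigma(\alpha,\beta)$, there is a condition $s$ with $O=O^s_\sigma(\alpha,\beta)$ and $s\rest j\le r\rest j$ for all $j\in O$.
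\end{enumerate}
[Why? Prove $r\rest j\in\bbP_j$ by induction on $j$. Each instance of $\circledast$ is inherited from the relevant $s$.]

1) Once $\alpha,\beta\in u_\sigma$, their overlap at level $\sigma$ stays constant along the sequence, and it is their overlap in the union. Apply $(*)$.

2) At each level $\sigma\ge\theta$ with $j\notin D^p_\sigma(\alpha)$, add $\alpha$ to $u_\sigma$ and give $(\alpha,j)$ a value outside $\Rang(f^p_\sigma)$. No overlap changes.

3) Clearly $r$ is a precondition, and at the levels below $\theta$ its overlaps are those of $p$. For $\sigma\ge\theta$,
\[
O^r_\sigma(\alpha,\beta)=O^q_\sigma(\alpha,\beta)\cup(O^p_\sigma(\alpha,\beta)\setminus i).
\]
This is $O^p_\sigma(\alpha,\beta)$ if $\alpha,\beta\in u^p_\sigma$, and is $O^q_\sigma(\alpha,\beta)\subseteq i$ otherwise. So $p\le r$ and $q\le r\rest i$, and $(*)$ applies.
\end{proof}

By part (3), the map $p\mapsto(p\rest i)^{[\theta]}$ is a projection of forcing notions from $\bbP_{i'}^{\theta'}$ onto $\bbP_i^\theta$ whenever $i\le i'$ and $\theta'\le\theta$. Names are always interpreted through these projections. If $\bfG\subseteq\bbP_i^\kappa$ is generic, let $\bbP_i/\bfG=\{p\in\bbP_i:p^{[\kappa]}\in\bfG\}$. Dense subsets of $\bbP_i$ from $\bfV$ have dense trace on this quotient.

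\subsection{The chain condition}

\begin{claim}\label{cc}
Let $i\le\lambda$ and $\nu\in R$, and let $\bfG\subseteq\bbP_i^{\nu^+}$ be generic. Then $\bbP_i/\bfG$ satisfies the $\nu^+$-c.c.\ in $\bfV[\bfG]$.
\end{claim}

If $\nu^+\ge\lambda$ then $\bbP_i^{\nu^+}$ is trivial. So in particular $\bbP_i$ satisfies the $\lambda^+$-c.c.

\begin{proof}
We use induction on $i$, for all $\nu$ together.
\begin{enumerate}
\item[$(*)_1$] If $\max(t)<i$ and $\theta\in\Theta$, then $\dot H^\theta_\alpha(t)$ is forced to have size $<\theta$, and hence to belong to $\bfV$.
\end{enumerate}
[Why? For $\theta=\mu$ this is clear. For $\theta=\kappa^+$ with $\kappa\in R$, the induction hypothesis shows that the quotient leaves at most $\kappa$ possible values for $\dot M_\alpha(t)$. Membership in $\bfV$ follows from Claim \ref{basic}(1).]

Call $p\in\bbP_i$ \emph{settled at $\theta$} if for all $\alpha$ and all $t\subseteq D^p_\theta(\alpha)$, the condition $(p\rest\max(t))^{[\theta]}$ decides $\dot H^\theta_\alpha(t)$, the value is a subset of $D^p_\theta(\alpha)$, and if $\theta=\mu$ it also decides $\dot M_\alpha(t)$.
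\begin{enumerate}
\item[$(*)_2$] The conditions settled at all levels are dense in $\bbP_i$.
\end{enumerate}
[Why? First fix $\theta$. A condition presents fewer than $\theta$ pairs $(\alpha,t)$. By $(*)_1$ and Claim \ref{basic} we can take care of all of them without changing the levels below $\theta$. After $\omega$ such rounds the union is settled at $\theta$; here we use $\theta>\aleph_0$.

Now do this for all levels in increasing order, taking unions at limits and at the end. Level $\theta$ changes only during the steps for levels $\le\theta$, and there are fewer than $\theta$ of these. So all the unions are preconditions, and a level once settled remains settled.]

From now on work in $\bfV[\bfG]$. It has no new $\nu$-sequences of ordinals, so $\nu^{<\nu}=\nu$ still holds. For levels $\sigma>\nu$ let $f_\sigma=\bigcup\{f^s_\sigma:s\in\bfG\}$, a total function on $\chi\times i$. Put
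\[
\pi_\alpha(j)=\big(b_\alpha\rest j,\ \langle f_\sigma(\alpha,j):\sigma\in\Theta,\ \sigma>\nu\rangle\big)\qquad(j<i).
\]
Note that $\pi_\alpha(j)$ determines $j$. For $t\subseteq i$ let $Y_\alpha(t)$ be the value of $\dot H^{\nu^+}_\alpha(t)$ if $\nu^+<\lambda$, and $\max(t)+1$ otherwise.
\begin{enumerate}
\item[$(*)_3$]
\begin{enumerate}
\item[(a)] If $\alpha\ne\beta$, then $\pi_\alpha(j)=\pi_\beta(j)$ for at most $\nu$ ordinals $j$.
\item[(b)] The set $\pi_\alpha[Y_\alpha(t)]$ has size $\le\nu$ and depends only on the set $\pi_\alpha[t]$.
\item[(c)] If $\theta\le\nu$ and a member of $\bbP_i/\bfG$ decides $\dot H^\theta_\alpha(t)$, then the value is included in $Y_\alpha(t)$.
\end{enumerate}
\end{enumerate}
[Why? If $\nu^+\ge\lambda$, then $\pi_\alpha(j)$ is just $b_\alpha\rest j$ and all three clauses are clear. Suppose $\nu^+<\lambda$. The set in (a) is $O^s_{\nu^+}(\alpha,\beta)$, for any $s\in\bfG$ with $\alpha,\beta\in u^s_{\nu^+}$. Clause (b) follows from this, $\circledast$ and $(*)_1$. Clause (c) holds because $H^\theta_\alpha(t)$ increases with $\theta$.]

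Let $p_\xi\in\bbP_i/\bfG$ for $\xi<\nu^+$. By $(*)_2$ we may assume that they are settled at all levels. For such a condition $p$ let
\[
u(p)=\bigcup_{\theta\le\nu}u^p_\theta,\qquad
w(p)=\{\pi_\alpha(j):j\in D^p_\theta(\alpha)\text{ for some }\theta\le\nu\}.
\]
Both sets have size $<\nu$. Thinning out, we may assume that the $u(p_\xi)$ form a $\Delta$-system with root $u_*$ and the $w(p_\xi)$ form one with root $w_*$. Let $Z$ be the union of
\begin{itemize}
\item all the sets $\pi_\alpha[Y_\alpha(t)]$ with $\alpha<\chi$ and $\pi_\alpha[t]\subseteq w_*$, and
\item all the sets $\Rang(\pi_\alpha)\cap\Rang(\pi_\beta)$ with $\alpha\ne\beta$ in $u_*$.
\end{itemize}
By $(*)_3$ we have $|Z|\le\nu$. So we may assume $w(p_\xi)\cap Z\subseteq w_*$ for every $\xi$.

For $p=p_\xi$ and $\alpha\in u(p)$, let $J^p_\alpha$ be the set of $j\in\bigcup_{\theta\le\nu}D^p_\theta(\alpha)$ with $\pi_\alpha(j)\in w_*$. The \emph{trace} of $\alpha$ in $p$ consists of:
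\begin{itemize}
\item the function $\pi_\alpha\rest J^p_\alpha$;
\item for each level $\theta\le\nu$, the function $j\mapsto f^p_\theta(\alpha,j)$ on $J^p_\alpha\cap D^p_\theta(\alpha)$;
\item for each level $\theta\le\nu$ and each $t\subseteq J^p_\alpha\cap D^p_\theta(\alpha)$, the value which $p$ decides for $\dot H^\theta_\alpha(t)$, and for $\dot M_\alpha(t)$ if $\theta=\mu$.
\end{itemize}
By settledness, $(*)_3$(c) and the choice of $Z$,
\begin{enumerate}
\item[$(*)_4$] these values of $\dot H^\theta_\alpha(t)$ are subsets of $J^p_\alpha\cap D^p_\theta(\alpha)$.
\end{enumerate}
All the sets $J^p_\alpha$ lie in one set of size $<\nu$. So there are at most $\nu^{<\nu}=\nu$ possible traces, and at most $\nu$ sets of fewer than $\nu$ traces. Hence there are $\xi\ne\zeta$ such that, for $p=p_\xi$ and $q=p_\zeta$,
\begin{enumerate}
\item[$(*)_5$] the same traces occur in $p$ and in $q$, and each $\alpha\in u_*$ has the same trace in both.
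\end{enumerate}

Choose $s\in\bfG$ above $p^{[\nu^+]}$ and $q^{[\nu^+]}$, and let $r=p\cup q\cup s$. If $\theta\le\nu$ and $(\alpha,j)$ is in the domain of both $f^p_\theta$ and $f^q_\theta$, then $\alpha\in u_*$ and $\pi_\alpha(j)\in w_*$, so the two values agree. Thus $r$ is a precondition and $r^{[\nu^+]}=s$.
\begin{enumerate}
\item[$(*)_6$] If $\theta\le\nu$ and $\alpha\ne\beta$ are in $u(p)$, then $O^r_\theta(\alpha,\beta)=O^p_\theta(\alpha,\beta)$. The same holds for $q$. Hence $p,q\le r$.
\end{enumerate}
[Why? Let $j\in O^r_\theta(\alpha,\beta)$, so $\pi_\alpha(j)=\pi_\beta(j)$. By symmetry it suffices to show $j\in D^p_\theta(\alpha)$. If not, then $j\in D^q_\theta(\alpha)$, so $\alpha\in u_*$. If $j\in D^p_\theta(\beta)$, then $\pi_\alpha(j)\in w(p)\cap w(q)=w_*$. Otherwise $\beta\in u_*$ as well, so $\pi_\alpha(j)\in Z\cap w(q)\subseteq w_*$. In both cases $j\in J^q_\alpha$, and $(*)_5$ gives $j\in D^p_\theta(\alpha)$ after all.]
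\begin{enumerate}
\item[$(*)_7$] $r$ is a condition.
\end{enumerate}
[Why? We check $\circledast$ by induction on $j=\max(t)$. So we know that $r\rest j$ is a condition above $p\rest j$, $q\rest j$ and $s\rest j$. The instances with $\theta>\nu$ come from $s$. By $(*)_6$, those with $\theta\le\nu$ and $\alpha,\beta$ both in $u(p)$, or both in $u(q)$, come from $p$ or $q$.

There remains the case $\theta\le\nu$, $\alpha\in u(p)\setminus u_*$ and $\beta\in u(q)\setminus u_*$. Let $O=O^r_\theta(\alpha,\beta)$ and $J=J^p_\alpha$. As $\pi_\alpha[O]\subseteq w(p)\cap w(q)$, we have $O\subseteq J$. Choose $\alpha'\in u(q)$ whose trace in $q$ is the trace of $\alpha$ in $p$. Then
\[
O=\begin{cases}
J\cap D^p_\theta(\alpha)&\text{if }\alpha'=\beta,\\
J\cap O^q_\theta(\alpha',\beta)&\text{if }\alpha'\ne\beta.
\end{cases}
\]
Let $t\subseteq O$, and let $v$ be the value which $p$ decides for $\dot H^\theta_\alpha(t)$. It is also the value which $q$ decides for $\dot H^\theta_{\alpha'}(t)$, and $v\subseteq J\cap D^p_\theta(\alpha)$ by $(*)_4$. If $\alpha'\ne\beta$, then by $\circledast$ the condition $(q\rest j)^{[\theta]}$ forces $\dot H^\theta_\beta(t)=v\subseteq O^q_\theta(\alpha',\beta)$. So in both cases $(r\rest j)^{[\theta]}$ forces $\dot H^\theta_\alpha(t)=\dot H^\theta_\beta(t)=v\subseteq O$. For $\theta=\mu$ we get $\dot M_\alpha(t)=\dot M_{\alpha'}(t)=\dot M_\beta(t)$ in the same way.]

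So $r\in\bbP_i/\bfG$ is a common extension of $p_\xi$ and $p_\zeta$.
\end{proof}

\begin{claim}\label{arith}
$\bbP$ preserves cofinalities and forces $2^\mu=\chi$.
\end{claim}

\begin{proof}
As $\bbP$ is $(<\mu)$-closed, for cofinalities it suffices to show the following for each regular $\nu\ge\mu$: the range of any function from $\nu$ to the ordinals in $\bfV^{\bbP}$ is covered by a set of size $\nu$ from $\bfV$. For $\nu\ge\lambda$ use the $\lambda^+$-c.c. For $\nu\in R$ we have more:
\begin{enumerate}
\item[$(*)$] given $p$ and $\nu$ names of ordinals, some $r\ge p$, equal to $p$ at the levels $\le\nu$, forces all of them into one set of size $\nu$ from $\bfV$.
\end{enumerate}
[Why? By Claim \ref{cc}, $\bbP^{\nu^+}_\lambda$ forces that the quotient leaves at most $\nu$ possible values. By closure, some $q\ge p^{[\nu^+]}$ decides the set of these values. Take $r=p\cup q$.]

The remaining case is an inaccessible $\nu\in(\mu,\lambda)$. List $R\cap\nu$ increasingly as $\langle\nu_\varepsilon:\varepsilon<\nu\rangle$. Build an increasing sequence of conditions, applying $(*)$ for $\nu_\varepsilon$ to the $\varepsilon$-th value at step $\varepsilon$, and taking unions at limits and at the end. Each level $\theta$ changes fewer than $\theta$ times, so Claim \ref{basic}(1) applies.

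By Claim \ref{basic}(2), the generic functions $\langle f_\mu(\alpha,j):j<\mu\rangle$ for $\alpha<\chi$ are distinct, so $2^\mu\ge\chi$. The converse follows from $|\bbP|\le\chi=\chi^\lambda$ and the $\lambda^+$-c.c.
\end{proof}

\subsection{Catching all systems}

\begin{proof}[Proof of Theorem \ref{force}]
It remains to find the universal pair. Let $\bfG\subseteq\bbP$ be generic and let $\bfG_i$ be the filter which it induces on $\bbP_i$. Let $f_\theta$ be the generic functions and $M_\alpha$ the system given by the names $\dot M_\alpha(t)$. Let $U$ be ${}^{\lambda>}2\times\prod_{\theta\in\Theta}\theta$ as computed in $\bfV$, so $|U|=\lambda$. Define one-to-one functions $e_\alpha:\lambda\to U$ by
\[
e_\alpha(j)=\big(b_\alpha\rest j,\ \langle f_\theta(\alpha,j):\theta\in\Theta\rangle\big).
\]
The second entry is in $\bfV$ because it appears in a single condition.
\begin{enumerate}
\item[$(*)_1$] The rule $W(e_\alpha[t])=e_\alpha\circ M_\alpha(t)$ defines a function.
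\end{enumerate}
[Why? If $\alpha\ne\beta$ and $e_\alpha[t]=e_\beta[t']$, then $t=t'\subseteq O^p_\mu(\alpha,\beta)$ for some $p\in\bfG$. By $\circledast$, $M_\alpha(t)=M_\beta(t)$ is a sequence in $O^p_\mu(\alpha,\beta)$, and on this set $e_\alpha$ and $e_\beta$ agree.]

Let $\dot M$ be a $\bbP$-name of a system, with value $M$. The value $M(t)$ need not be known at stage $\max(t)$, so we postpone each point until its values are known.

Call $p\in\bbP_i$ \emph{$i$-complete} if the sequences $b_\alpha\rest i$, for $\alpha\in\bigcup_\theta u^p_\theta$, are distinct. A condition mentions fewer than $\lambda$ indices and stages, so it is $i$-complete for all large enough $i<\lambda$.
\begin{enumerate}
\item[$(*)_2$] If $p$ is $i$-complete, then $p\in\bfG$ iff $p\in\bfG_i$.
\end{enumerate}
[Why? Two indices of $p$ can overlap only below $i$. So $p\le r$ iff $p\le r\rest i$, for every condition $r$.]

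Say that $k$ is \emph{ready at $i$} if, for every $t$ with $\max(t)=k$, some $i$-complete member of $\bfG_i$ decides $\dot M(t)$ in $\bbP$. Each $M(t)$ is in $\bfV$, and $\lambda$ remains regular. So every $k<\lambda$ is ready at all large enough $i<\lambda$. By induction on $k$, let $d(k)$ be the least $i$ at which $k$ is ready and which is above $d(k')$ for all $k'<k$. Define a system $M'$ by
\[
M'(d[t])=d\circ M(t),
\]
letting $M'$ be the empty sequence on sets not included in $\Rang(d)$.

From $\bfG_i$ we can compute $\bfG_{i'}$ for $i'\le i$, and hence the part of $d$ with values $\le i$. By $(*)_2$ we can then compute $M'(t)$ for every $t$ with $\max(t)=i$. This computation is the same for all generic filters, so it gives a $\bbP_i$-name for $M'(t)$, and the family of these names is in $\bfV$. By closure and the $\lambda^+$-c.c., the family is described by a code. Hence $M'=M_\alpha$ for some $\alpha<\chi$. By $(*)_1$, the function $e=e_\alpha\circ d$ is as required in Definition \ref{system}(2).
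\end{proof}

\section{Structures with function symbols}

In this section we work in the model of Theorem \ref{force}. Note that $2^{\aleph_0}\le\mu$ there.

\begin{claim}\label{algebra}
If $\tau$ is a countable vocabulary with no $0$-place symbols, then there is a universal $\tau$-structure in $\lambda$.
\end{claim}

\begin{proof}
Let $(U,W)$ be universal for systems. Let $N$ be a $\tau$-structure, listed as $\langle a_i:i<\lambda\rangle$, possibly with repetitions. Write $\bar a_t$ for the tuple indexed by $t$ in increasing order. For each $a\in N$ choose a term $\sigma_a$ and a non-empty finite $t_a\subseteq\lambda$ with $a=\sigma_a(\bar a_{t_a})$, with $\max(t_a)$ as small as possible. To each $t$ attach:
\begin{enumerate}
\item[(a)] the increasing enumeration of $t$;
\item[(b)] the atomic type of $\bar a_t$;
\item[(c)] for each term $\sigma$ in $|t|$ variables, the term $\sigma_a$ and the increasing enumeration of $t_a$, where $a=\sigma(\bar a_t)$.
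\end{enumerate}
By minimality, all the ordinals occurring here are $\le\max(t)$. So these data amount to an $\omega$-sequence of such ordinals together with a real. Fix a listing of the reals by ordinals $\varepsilon<\mu$, and pad the sequence with $\max(t)$ to length $\omega+\varepsilon$, where $\varepsilon$ is the index of the real. This defines a system $M$. Take $e$ for it as in Definition \ref{system}(2).

Let $N^*$ be the set of pairs consisting of a term and a finite sequence in $U$. Define a one-to-one map $e^*:N\to N^*$ by $e^*(a)=(\sigma_a,e(t_a))$, reading $t_a$ in increasing order.

Suppose that two such maps satisfy $e_1^*(\bar c_1)=e_2^*(\bar c_2)$, where $\bar c_\ell$ is a non-empty finite tuple from $N_\ell$. Let $t_\ell$ be the union of the sets $t_a$ for $a$ in $\bar c_\ell$. Then $e_1[t_1]=e_2[t_2]$, so $e_1\circ M_1(t_1)=e_2\circ M_2(t_2)$. By (a), the tuples $\bar c_1,\bar c_2$ are given by the same terms in the tuples indexed by $t_1,t_2$. By (b), they satisfy the same predicates. By (c), $e_1^*(F(\bar c_1))=e_2^*(F(\bar c_2))$ for every function symbol $F$ of the right arity.

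So we can interpret $\tau$ on $N^*$ in such a way that all the maps $e^*$ are embeddings, choosing the remaining values arbitrarily.
\end{proof}

The next claim is not needed for groups.

\begin{claim}\label{stable}
Let $T$ be countable, complete and stable, and let $\tau\supseteq\tau(T)$ be countable. Let $N_0$ be a countable $\tau$-structure whose reduct is a model of $T$. Let $K$ be the class of $\tau$-structures $N\supseteq N_0$ with $N_0\rest\tau(T)\prec N\rest\tau(T)$. Then $K$ has a universal member in $\lambda$, for embeddings which fix $N_0$ and are $\tau(T)$-elementary.
\end{claim}

\begin{proof}
Types, forking and algebraic closure refer to $T$ with constants for $N_0$. Let $N\in K$ have size $\le\lambda$, without loss of generality $N\ne N_0$, and well order $N\setminus N_0$. For each $a\in N\setminus N_0$ choose a countable set $s(a)$ of predecessors of $a$ such that $b\in s(a)$ implies $s(b)\subseteq s(a)$, and:
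\begin{enumerate}
\item[$(*)$] the type of $a$ over its predecessors is the only non-forking extension, to that set, of its type over $s(a)$.
\end{enumerate}
[Why is this possible? The type does not fork over some countable $B$. The non-forking extensions of its restriction to $B$ form a continuous image of a closed set of strong types over $B$, hence a compact metrizable space. So countably many formulas single out our type among them. Add their parameters to $B$ and close under $s$.]

Make $N\setminus N_0$ into a structure in a fixed countable vocabulary. It has predicates for the $\tau(T)$-formulas and the atomic $\tau$-formulas over $N_0$. It has functions listing $s(a)\cup\{a\}$, and functions listing the algebraic closure of each non-empty tuple outside $N_0$. Finally it has the operations of $N$, with some arguments possibly fixed in $N_0$; a value lying in $N_0$ is replaced by the first free argument.

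Take a universal structure for this vocabulary. Call the range of an embedding of one of our structures a \emph{cell}, and let $I$ be the union of the cells. For $x\in I$, the set $s(x)$ and the type of $x$ over it do not depend on the cell. The relation $y\in s(x)$ is a well-founded partial order on $I$; extend it to a well ordering. Call $S\subseteq I$ \emph{closed} if $s(x)\subseteq S$ for all $x\in S$.

Along this well ordering choose $a_x$ in the monster model, realizing the prescribed type over $\{a_y:y\in s(x)\}$ and independent over that set from all the earlier choices. By the usual forking calculus, the images of any two closed sets are independent over the image of their intersection. At every step, $x\mapsto a_x$ is elementary on the part of each cell treated so far. This follows from that independence and $(*)$, by induction along the cell's own well ordering. In particular the next prescribed type makes sense.

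The map is one-to-one. Suppose $a_x=a_y$. Then $a_x$ is algebraic over the image of $(s(x)\cup\{x\})\cap(s(y)\cup\{y\})$, and this set is non-empty as $a_x\notin N_0$. So any cell containing $y$ contains $x$, and $x=y$.

Now take a model of $T$ of size $\le\lambda$ containing $N_0$ and all the $a_x$. The cells prescribe compatible interpretations of the other symbols of $\tau$. Complete them arbitrarily.
\end{proof}

\begin{remark}
Suppose in addition that $T$ is model complete and eliminates $\exists^\infty$. Then the $\tau$-expansions of its models have a model companion, the \emph{generic expansion} of $T$, and its completions are ${\rm NSOP}_1$; see \cite{KR18}. Each completion has a universal model in $\lambda$. To see this, let $N_0$ be a countable model of the completion, and extend the structure given by Claim \ref{stable} to a model of the companion. The generic binary function is an example with ${\rm TP}_2$ \cite{KR18}.
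\end{remark}

\section{Groups of class two}

In Claims \ref{bilinear} and \ref{two} we assume only that $\lambda$ is an infinite cardinal satisfying the conclusion of Claim \ref{algebra}.

\subsection{Bilinear maps}

For $n\ge0$, an \emph{$n$-form} is a triple $(A,D,\beta)$, where $A,D$ are abelian groups, $nA=0$, and $\beta:A\otimes A\to D$ is a homomorphism. An embedding of forms is a pair of injective homomorphisms commuting with $\beta$. The closed sets in the next proof are in the style of Hill's lemma; see \cite{GT12}.

\begin{claim}\label{bilinear}
For every $n$ there is a universal $n$-form in $\lambda$.
\end{claim}

\begin{proof}
Let $E=\mathbb Q\oplus\mathbb Q/\mathbb Z$, and consider an $n$-form $(A,D,\beta)$ of size $\le\lambda$. Enlarging $D$, we may assume that it is the direct sum $E^{(\lambda)}$.

Write $A$ as the union of a continuous chain $\langle A_i:i<\lambda\rangle$ of pure subgroups, with $A_0=0$ and $A_{i+1}/A_i$ countable. Let $a_{i,k}$ ($k<\omega$) generate $A_{i+1}$ modulo $A_i$. For $S\subseteq\lambda$ let $A[S]$ be generated by the $a_{i,k}$ with $i\in S$. By closing off, choose countable sets $s(i)\subseteq i$ such that:
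\begin{itemize}
\item $j\in s(i)$ implies $s(j)\subseteq s(i)$;
\item $A[\{i\}]\cap A_i\subseteq A[s(i)]$;
\item $A[s(i)]$ is pure in $A$.
\end{itemize}
Let $s^+(i)=s(i)\cup\{i\}$, and let $\Gamma_i$ be the set of all linear relations among the $a_{j,k}$ with $j\in s^+(i)$. Call $S$ \emph{closed} if $s(i)\subseteq S$ for all $i\in S$.
\begin{enumerate}
\item[$(*)_1$] If $S$ is closed, then $\bigcup_{i\in S}\Gamma_i$ is a set of defining relations for $A[S]$.
\end{enumerate}
[Why? We have $A[s^+(i)]\cap A_i=A[s(i)]$. So for $i\in S$, the group $A[S\cap(i+1)]$ is the pushout of $A[S\cap i]$ and $A[s^+(i)]$ over $A[s(i)]$. Use induction on $i$.]

Record all this in a structure with universe $\lambda$ and a fixed countable vocabulary. Unary functions list $s^+(i)$. For each integer linear form in $a_{i_1,k_1},\dots,a_{i_r,k_r}$, a predicate on $(i_1,\dots,i_r)$ says that it vanishes. For each $k,l$, binary functions of $(i,j)$ list the support of $\beta(a_{i,k}\otimes a_{j,l})$, and binary predicates give the size of the support and the coefficients in $E$.

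Take a universal structure for this vocabulary. Call the range of an embedding of one of our structures a \emph{cell}, and let $I$ be the union of the cells. For $x\in I$, the sets $s(x)$, $s^+(x)$ and $\Gamma_x$ do not depend on the cell containing $x$. The relation $y\in s(x)$ is transitive and well founded, because a descending sequence stays in one cell.

For closed $S\subseteq I$, let $B[S]$ be the abelian group with generators $a_{x,k}$ and relations $\Gamma_x$, for $x\in S$. Let $B=B[I]$, so $nB=0$. By $(*)_1$, if $S$ lies in a cell then $B[S]$ is a copy of the corresponding subgroup of $A$.
\begin{enumerate}
\item[$(*)_2$] For closed $S$, the natural map $B[S]\to B$ is injective.
\end{enumerate}
[Why? If $x$ is minimal outside $S$, then $B[S]\to B[S\cup\{x\}]$ is a pushout of the injection $B[s(x)]\to B[s^+(x)]$. So it is injective. Iterate, taking direct limits.]

Call $Y\subseteq I\times I$ \emph{closed} if $(x,y)\in Y$ implies $s^+(x)\times s^+(y)\subseteq Y$. For such $Y$ let $C[Y]$ be the abelian group with generators $a_{x,k}\otimes a_{y,l}$ and relations $\Gamma_x\otimes a_{y,l}$ and $a_{x,k}\otimes\Gamma_y$, for $(x,y)\in Y$. Thus $C[S\times S']=B[S]\otimes B[S']$ for closed $S,S'$.
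\begin{enumerate}
\item[$(*)_3$] For closed $Y$, the natural map $C[Y]\to B\otimes B$ is injective.
\end{enumerate}
[Why? As before, it suffices to add one pair $(x,y)$ which is minimal outside $Y$. Write $P_0=B[s(x)]$, $P=B[s^+(x)]$, $Q_0=B[s(y)]$ and $Q=B[s^+(y)]$. So $P_0$ is pure in $P$ and $Q_0$ is pure in $Q$. Let
\[
L=C\big[(s^+(x)\times s^+(y))\setminus\{(x,y)\}\big].
\]
This is the pushout of $P_0\otimes Q$ and $P\otimes Q_0$ over $P_0\otimes Q_0$. The map $C[Y]\to C[Y\cup\{(x,y)\}]$ is a pushout of $L\to P\otimes Q$, so we need the latter to be injective. By purity $P_0\otimes Q$ injects into $P\otimes Q$, and hence into $L$. Modulo this subgroup the map becomes $(P/P_0)\otimes Q_0\to(P/P_0)\otimes Q$, which is injective by purity again.]

Let $Y$ be the set of pairs which lie in a common cell; it is closed. For $(x,y)\in Y$ the universal structure assigns to $a_{x,k}\otimes a_{y,l}$ an element of $E^{(I)}$. The defining relations of $C[Y]$ are respected, since each of them lies within a cell. So we have a homomorphism $C[Y]\to E^{(I)}$. By $(*)_3$ and divisibility it extends to $\beta^*:B\otimes B\to E^{(I)}$. By $(*)_2$, every $n$-form of size $\le\lambda$ embeds into $(B,E^{(I)},\beta^*)$.
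\end{proof}

\subsection{The classification}

\begin{claim}\label{two}
Every variety $\cV$ of nilpotent groups of class $\le2$ has a universal member in $\lambda$.
\end{claim}

\begin{proof}
Let $m\ge0$ generate the ideal of integers $k$ for which $x^k=1$ is a law of $\cV$. Let $n\ge0$ do the same for the laws $[x,y]^k=1$.
\begin{enumerate}
\item[$(*)_1$] $\cV$ consists of the groups of class $\le2$ satisfying $x^m=[x,y]^n=1$, and $\binom m2$ is a multiple of $n$.
\end{enumerate}
[Why? In class two every word equals one of the form $\prod_ix_i^{k_i}\prod_{i<j}[x_i,x_j]^{k_{ij}}$. If it is a law, then substituting $1$ for all but one variable, and then for all but two, shows that each factor is a law. The last assertion follows from $(xy)^m=x^my^m[y,x]^{\binom m2}$.]

For a form $(A,D,\beta)$, let $A\times_\beta D$ be the group on $A\times D$ with
\[
(a,d)(a',d')=(a+a',\ d+d'+\beta(a\otimes a')).
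\]
It has class $\le2$, and its commutators are the elements $\beta(a\otimes a'-a'\otimes a)$ of $D$. An embedding of forms induces an embedding of these groups.
\begin{enumerate}
\item[$(*)_2$] Every $G\in\cV$ of size $\le\lambda$ embeds into $A\times_\beta D$ for some $n$-form of size $\le\lambda$.
\end{enumerate}
[Why? Let $A=G/Z(G)$. As $[x^n,y]=[x,y]^n=1$, we have $nA=0$. Let $D$ be a divisible hull of $Z(G)$. The commutator gives a homomorphism $\bigwedge^2A\to D$. The map $\bigwedge^2A\to A\otimes A$ sending $a\wedge a'$ to $a\otimes a'-a'\otimes a$ is injective: this is clear for direct sums of cyclic groups, and it passes to direct limits. So there is $\beta:A\otimes A\to D$ with $\beta(a\otimes a'-a'\otimes a)=[a,a']$.

Let $\gamma:A\times A\to Z(G)$ be a cocycle defining $G$. Then $\gamma-\beta$ is a symmetric cocycle, so it defines an abelian extension of $A$ by $D$. This extension splits, because $D$ is divisible. Hence $\gamma$ and $\beta$ define isomorphic central extensions by $D$, and the one defined by $\gamma$ contains $G$.]

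Let $H$ be the group of the universal $n$-form from Claim \ref{bilinear}. It satisfies $[x,y]^n=1$. So by $(*)_1$ the map $x\mapsto x^m$ is an endomorphism of $H$, and its kernel belongs to $\cV$. By $(*)_2$, every $G\in\cV$ of size $\le\lambda$ embeds into $H$, and necessarily into this kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Combine Theorem \ref{force} with Claims \ref{algebra} and \ref{two}.
\end{proof}

\begin{conclusion}
For a variety $\cV$ of groups, the following are equivalent:
\begin{enumerate}
\item[(a)] $\cV$ is not nilpotent of class $\le2$;
\item[(b)] $\cV$ has the olive property;
\item[(c)] in every forcing extension, $\boxplus$ implies $\univ(\lambda,\cV)\ge2^\mu$;
\item[(d)] in every forcing extension in which $2^{\aleph_1}>\aleph_3$, the variety $\cV$ has no universal member in $\aleph_3$.
\end{enumerate}
In an extension, $\cV$ means the variety with the same laws.
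\end{conclusion}

\begin{proof}
Claim \ref{powers} gives (a)$\Rightarrow$(b). By compactness, the olive property of $\cV$ is a statement about the consistency of finite sets of formulas with its laws, so it is absolute. Hence Claim \ref{nouniv} gives (b)$\Rightarrow$(c). Clause (d) is a special case of (c). If (a) fails, force $2^{\aleph_k}=\aleph_{k+1}$ for $k\le2$, and apply Theorem \ref{main}(2) with $\mu=\aleph_1$ and $\lambda=\aleph_3$. Then (d) fails.
\end{proof}

\end{document}
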